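\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\W}{\mathscr W}
\newcommand{\F}{\mathscr F}
\newcommand{\N}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bo}{\boldsymbol\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

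\begin{document}
\title[Commutators with operator weights]{Schatten--Lorentz properties of commutators with operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Schatten--Lorentz norms of commutators $[b,T]$ between $L^2$ spaces whose weights act on a Hilbert space of any dimension, finite or infinite. For two $A_2$ weights and an operator-valued symbol, the $S^{p,q}$ norm is comparable to an oscillation norm of $b$ with dimension-free constants, although $T$ itself may be unbounded on these spaces. This holds when $|1/p-1/2|<\eta/\Delta$, where $\eta$ is the regularity of the kernel and $\Delta$ is the geometric dimension of the underlying space. The range is optimal up to its endpoints, and it is all of $(1,\infty)$ for the Riesz transforms. For $p>2$ and elliptic kernels, we also remove the $A_2$ and doubling conditions: a noncommutative Wolff inequality gives the norm for arbitrary operator weights as an explicit sum of local traces. As an application, we characterise the Hilbert-space-valued stationary processes whose past and future have a positive angle and $p$-summable canonical correlations.
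\end{abstract}

\maketitle

\section{Introduction}

The commutator
\[
 [b,T]f:=b\,Tf-T(bf)
\]
with a singular integral $T$ measures the oscillation of the function $b$. For the operator norm on $L^2(\R^d)$, this is the theorem of Coifman, Rochberg and Weiss \cite{CRW}. For the Schatten--Lorentz norms $S^{p,q}$, which record the decay of singular values, it is due to Peller \cite{Peller}, Janson and Wolff \cite{JW}, and Rochberg and Semmes \cite{RS}. Hyt\"onen \cite{Hyt} carried the latter results to spaces of homogeneous type and scalar $A_2$ weights.

Matrix weights entered the subject through prediction theory. Treil and Volberg \cite{TV97} proved that the Hilbert transform is bounded on $L^2(W)$ exactly when
\begin{equation}\label{A2}
 [W]_{A_2}:=\sup_{B\text{ ball}}\big\|\av W_B^{1/2}\av{W^{-1}}_B^{1/2}\big\|^2<\infty .
\end{equation}
Two recent papers study Schatten classes in this setting. Hyt\"onen and Quan \cite{HQ} treat a scalar symbol and one $N\times N$ weight on a space of homogeneous type. They show that $\|[b,T]\|_{S^{p,q}(L^2(W))}\approx\|b\|_{\Osc^{p,q}}$ for $p>\max\{1,(\eta/\Delta+1/2)^{-1}\}$. Li, Liang, Shen and Wick \cite{LLSW} treat a matrix symbol and two weights for the Riesz transforms on $\R^d$. Both papers assume \eqref{A2}, and their constants depend on $N$.

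We address two questions: does the theory survive in infinite dimensions, and what replaces it without the $A_2$ condition? For boundedness, the first question has a negative answer. Gillespie, Pott, Treil and Volberg \cite{GPTV} showed that the Hilbert transform can be unbounded for an operator weight satisfying \eqref{A2}. The reverse H\"older inequality for operator norms, on which \cite{HQ} relies, has no dimension-free form either (see Section~\ref{sharp}). On the positive side, the unweighted Schatten theory extends to operator-valued symbols \cite{Peller,WZ}, and the weighted theory of the Bergman projection extends to operator weights \cite{AC}.

Our first result answers the first question. Throughout, $H$ is a separable Hilbert space. The remaining terms are defined in Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $(X,\rho,\mu)$ be a space of homogeneous type with geometric dimension $\Delta$, and let $T$ have a non-degenerate Calder\'on--Zygmund kernel with parameter $\eta$. Let $U,V:X\to\mathscr L(H)$ be $A_2$ weights, and let $b:X\to\mathscr L(H)$ be weakly locally integrable. If $0<q\le\infty$ and
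\begin{equation}\label{range}
 1<p<\infty,\qquad \Big|\frac1p-\frac12\Big|<\frac\eta\Delta,
\end{equation}
then
\[
 \|[b,T]\|_{S^{p,q}(L^2(U),L^2(V))}\approx\|b\|_{\Osc^{p,q}(U,V)} .
\]
The constants depend on the weights only through $[U]_{A_2}$ and $[V]_{A_2}$. They do not depend on $H$.
\end{theorem}

On $\R^d$ we allow every $\eta>0$, so the Hilbert and Riesz transforms are covered for all $1<p<\infty$. Condition \eqref{range} restricts $p$ from above as well as from below. The upper restriction is absent from \cite{HQ}, where $N$ is fixed, but it is necessary for a dimension-free estimate.

\begin{corollary}\label{scalar}
Let $b$ be scalar-valued and let $W$ be an $N\times N$ matrix $A_2$ weight.
\begin{enumerate}[\upshape(i)]
\item Under the assumptions of Theorem~\ref{main}, with constants independent of $N$,
\[
 \|[b,T]\|_{S^{p,q}(L^2(W))}\approx N^{1/p}\|b\|_{\Osc^{p,q}} .
\]
\item If also $p\ge2$, then, with a constant independent of $N$ and $W$,
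\[
 \|[b,T]\|_{S^p(L^2(W))}\lesssim[W]_{A_2}^{2-1/p}N^{1/p}\|b\|_{\Osc^{p,p}} .
\]
For the Riesz transforms on $\R^d$ and $p>d$, the power $2-1/p$ is optimal.
\item If $d<p<\infty$ and $|1/p-1/2|>\eta/d$, then \textup{(i)} fails, with $q=p$, for some $T\in\mathscr L(L^2(\R^d))$ having a non-degenerate kernel with parameter $\eta$.
\end{enumerate}
\end{corollary}

The power in (ii) tends to $2$ as $p\to\infty$, which is the sharp power for the operator norm with scalar weights \cite{CPP}.

For the second question, let $\sigma,\omega$ be arbitrary $\sigma$-finite Borel measures on $X$, and let $H_0$ be another separable Hilbert space. Let $\Phi,\Psi:X\to\mathscr L(H_0,H)$ be strongly measurable. We assume only that the weak integrals
\[
 \bo(E):=\int_E\Phi^*\Phi\,d\omega,\qquad \bs(E):=\int_E\Psi^*\Psi\,d\sigma
\]
are bounded operators for bounded sets $E$. For a scalar kernel $K$, consider
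\begin{equation}\label{k}
 k(x,y):=K(x,y)\Phi(x)\Psi(y)^* .
\end{equation}
The rows $\Phi=V^{1/2}(b,\,-I)$ and $\Psi=U^{-1/2}(I,\,b^*)$ give the kernel of $V^{1/2}[b,T]U^{-1/2}$, and iterated commutators arise in the same way. Write $\|k\|_{S^{p,q}}$ for the infimum of the $S^{p,q}$ norms of the operators $L^2(\sigma;H)\to L^2(\omega;H)$ that have kernel $k$ off the diagonal.

Let $\W$ be the Whitney decomposition of the complement of the diagonal into products $P\times Q$ of dyadic cubes, with centres $z_P,z_Q$. Put
\begin{equation}\label{aZ}
\begin{gathered}
 \alpha_Q:=\sum_{P:(P,Q)\in\W}|K(z_P,z_Q)|^2\bo(P),\\
 a_Q:=\bs(Q)^{1/2}\alpha_Q\bs(Q)^{1/2},\qquad
 Z_Q:=\sum_{R\supseteq Q}\bs(Q)^{1/2}\alpha_R\bs(Q)^{1/2},
\end{gathered}
\end{equation}
and define $a_Q',Z_Q'$ by interchanging the two variables. For the Hilbert transform, $a_Q$ is a two-weight $A_2$ ratio and $Z_Q$ is the same ratio with a Poisson tail. Finally, set
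\begin{equation}\label{N}
 \N(t):=\frac1{t^2}\sum_{Q}\Big(\tr\big(a_Q1_{(t^2,\infty)}(Z_Q)\big)+\tr\big(a_Q'1_{(t^2,\infty)}(Z_Q')\big)\Big).
\end{equation}
If a series defining some $Z_Q$ or $Z_Q'$ is unbounded, we put $\N\equiv\infty$, and the sum in \eqref{trace} below is also taken to be infinite.

\begin{theorem}\label{general}
Let $(X,\rho)$ have geometric dimension $\Delta$, and let $K$ be elliptic with parameter $\eta$. If $p>2$ satisfies \eqref{range} and $0<q\le\infty$, then
\[
 \|k\|_{S^{p,q}}\approx\big\|t\,\N(t)^{1/p}\big\|_{L^q(dt/t)} .
\]
In particular,
\begin{equation}\label{trace}
 \|k\|_{S^p}^p\approx\sum_Q\Big(\tr\big(a_QZ_Q^{p/2-1}\big)+\tr\big(a_Q'(Z_Q')^{p/2-1}\big)\Big).
\end{equation}
The constants do not depend on $\sigma,\omega,\Phi,\Psi,H$ or $H_0$.
\end{theorem}

The Hilbert, Cauchy and Beurling kernels and all powers $|x-y|^{-\gamma}$ are elliptic with every parameter. Each Riesz transform is covered as well, since $x_j-y_j$ can be absorbed into $\Phi(x)\Psi(y)^*$. No testing condition appears. This contrasts with boundedness, where Poisson $A_2$ conditions are insufficient already for scalar measures; see \cite{LSSUW} and its references. We do not obtain a closed formula for arbitrary weights when $p<2$, and we leave the endpoints of \eqref{range} open.

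Our application returns to prediction theory. Let $W$ be an operator weight on the circle $\mathbb T$, viewed as the spectral density of a stationary process. Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections of $L^2(W)$ onto the closed spans of $z^nH$ with $n\ge0$ (the future) and $n<0$ (the past). The singular values of $\Pi_-\Pi_+$ are the canonical correlations of the process. For a dyadic arc $J$, let $3J$ be its union with the adjacent arcs of the same length.

\begin{corollary}\label{past}
Let $W$ and $W^{-1}$ be weakly integrable on $\mathbb T$, and let $1<p<\infty$ and $0<q\le\infty$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\|\Pi_-\Pi_+\|<1$ and $\Pi_-\Pi_+\in S^{p,q}$;
\item $\bigoplus_J\big(\av W_{3J}^{1/2}\av{W^{-1}}_{3J}\av W_{3J}^{1/2}-I\big)^{1/2}\in S^{p,q}$, where $J$ runs over the dyadic arcs.
\end{enumerate}
\end{corollary}

For scalar weights and $q=p$, the classical criterion for (a) is $\log W\in B^{1/p}_{p,p}$; see \cite{PK,Peller}. For matrix weights, Treil and Volberg \cite{TV99} characterised the compactness of $\Pi_-\Pi_+$ in terms of the operators in (b). I am not aware of an earlier Schatten class version of their theorem, even for $2\times2$ matrices.

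The outline of the proof of Theorem~\ref{main} follows \cite{RS} and \cite{LLSW}: we expand the kernel on Whitney boxes and the symbol in martingale differences. For the lower bound we divide by the kernel, an idea of Janson \cite{Janson}. The new ingredient is a version of the Rochberg--Semmes estimate for nearly weakly orthogonal sequences that uses no maximal function. The core of Theorem~\ref{general} is a noncommutative form of the dyadic Wolff inequality; see \cite{COV} for the commutative inequality and \cite{AJPR} for related criteria for scalar Hardy operators. Noncommutative Littlewood--Paley and BMO methods were applied to Schur multipliers in \cite{CGPT}.

Section~\ref{prelim} fixes the setting, and Section~\ref{NWO} contains the almost orthogonality estimates. The two halves of Theorem~\ref{main} are proved in Sections~\ref{lower} and~\ref{upper}, and Theorem~\ref{general} in Section~\ref{arbitrary}. The last two sections prove the corollaries.

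\section{Preliminaries}\label{prelim}

\subsection{Spaces of homogeneous type}
Let $(X,\rho)$ be a metric space of \emph{geometric dimension} $\Delta$: for $r\le R$, a ball of radius $R$ contains at most $C(R/r)^\Delta$ points that are $r$-separated. It is a \emph{space of homogeneous type} when equipped with a doubling Borel measure $\mu$.

We fix a dyadic system $\D=\bigcup_{k\in\mathbb Z}\D_k$, as constructed in \cite{HK}. The $\D_k$ are successively finer Borel partitions of $X$, and each $Q\in\D_k$ satisfies
\[
 B(z_Q,c_0\ell(Q))\subseteq Q\subseteq B_Q:=B(z_Q,C_0\ell(Q)),\qquad \ell(Q):=\delta^k .
\]
A cube is always understood together with its generation $k$. We write $\hat Q$ for its parent and $\ch^j(Q)$ for its descendants in $\D_{k+j}$, so that $\#\ch^j(Q)\lesssim\delta^{-j\Delta}$. The notation $R\supseteq Q$ means that $R$ is $Q$ or one of its ancestors.

Two cubes of the same generation are \emph{neighbours} if $\dist(P,Q)\le10C_0\ell(Q)$, and $Q^*$ is the union of the neighbours of $Q$. They are \emph{close} if their parents are neighbours. The family $\W$ consists of the pairs $w=(P,Q)$ that are close but are not neighbours. Since parents of neighbours are neighbours, the sets $P\times Q$ with $w\in\W$ partition $\{x\ne y\}$.

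A family of pairs of cubes of equal generation is \emph{separated} if $10C_0\ell(Q)<\dist(P,Q)\lesssim\ell(Q)$ for all its members. Each cube then occurs in boundedly many pairs. The family $\W$ is separated.

\subsection{Singular integral operators}
For $0<\eta\le1$, let $C^\eta$ be the space of bounded $\eta$-H\"older functions. When $X=\R^d$, we also allow $\eta=n+\gamma$ with $n\in\mathbb N$ and $0<\gamma\le1$, and then $C^\eta:=C^{n,\gamma}$. A function on a product of balls is \emph{$\eta$-smooth at scale $r$} if its $C^\eta$ norm for the metric $\rho/r$ is bounded by a fixed constant.

\begin{definition}
For $x\neq y$, put $r=\rho(x,y)$ and $\Omega=B(x,r/4)\times B(y,r/4)$. A scalar kernel $K$ is
\begin{enumerate}[\upshape(1)]
\item a \emph{Calder\'on--Zygmund kernel with parameter $\eta$} if $\mu(B(x,r))K$ is $\eta$-smooth at scale $r$ on $\Omega$, uniformly in $x,y$;
\item \emph{elliptic with parameter $\eta$} if $K$ does not vanish, and $K/K(x,y)$ and its reciprocal are $\eta$-smooth at scale $r$ on $\Omega$, uniformly in $x,y$;
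\item \emph{non-degenerate} if for all $x\in X$ and $s>0$ there is $y$ with $\rho(x,y)\approx s$ and $|K(x,y)|+|K(y,x)|\gtrsim1/\mu(B(x,s))$.
\end{enumerate}
\end{definition}

For $\eta\le1$, conditions (1) and (3) are those of \cite{Hyt,HQ}. By (3), every annulus of a certain fixed ratio is non-empty. With doubling, this gives an integer $j_0$ such that
\begin{equation}\label{rd}
 \mu(R)\le\tfrac12\mu(Q),\qquad R\in\ch^{j_0}(Q).
\end{equation}

\begin{lemma}\label{expand}
Let $P,Q$ have the same generation, and let $m$ be $\eta$-smooth at scale $\ell(Q)$ on $B_P\times B_Q$. Then $m=\sum_{i\ge0}m^i$ uniformly on $P\times Q$, where $m^i$ is a sum of boundedly many terms
\[
 \delta^{i\eta}f(x)\lambda(x,y)g(y),\qquad |f|,|g|\le1,\quad|\lambda|\lesssim1 .
\]
For $P'\in\ch^i(P)$ and $Q'\in\ch^i(Q)$, the function $\lambda$ is constant on $P'\times Q'$, and $f|_{P'}$ and $g|_{Q'}$ have Lipschitz constants $\lesssim\ell(Q')^{-1}$.
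\end{lemma}

\begin{proof}
On each $P'\times Q'$, let $\tau_i$ be the Taylor polynomial of $m$ at $(z_{P'},z_{Q'})$ of the largest degree less than $\eta$. For $\eta\le1$ this is the value at that point. Then $|m-\tau_i|\lesssim\delta^{i\eta}$. Put $m^0=\tau_0$ and $m^i=\tau_i-\tau_{i-1}$. If $\eta\le1$, take $f=g=1$. Otherwise, expand $m^i$ in the monomials of $(x-z_{P'})/(C_0\ell(P'))$ and $(y-z_{Q'})/(C_0\ell(Q'))$. The coefficients are $O(\delta^{i\eta})$, because the cubes contain balls of comparable size.
\end{proof}

\subsection{Schatten--Lorentz classes}
Let $n(t;A)$ be the number of singular values of $A$ greater than $t$. For a function $F\ge0$ on $(0,\infty)$, put $[F]_{p,q}:=\|tF(t)^{1/p}\|_{L^q(dt/t)}$. We take $\|A\|_{p,q}:=[n(\cdot\,;A)]_{p,q}$ as the quasi-norm of $S^{p,q}$, and $\|A\|_p$ is the usual norm of $S^p=S^{p,p}$. By dilation invariance of $dt/t$, for any $\varepsilon>0$,
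\begin{equation}\label{hardy}
 F(t)\lesssim\sum_{j\in\mathbb Z}2^{jp-\varepsilon|j|}G(2^jt)\ \text{ for all }t\quad\Longrightarrow\quad[F]_{p,q}\lesssim[G]_{p,q}.
\end{equation}

For a family of operators, $\|(M_\alpha)\|_p$ and $\|(M_\alpha)\|_{p,q}$ are the norms of the direct sum. The column with entries $v_\alpha$ is denoted by $\col(v_\alpha)$, so that $|\col(v_\alpha)|^2=\sum|v_\alpha|^2$, where $|v|^2=v^*v$. For positive $a,Z$, we read $\tr(aZ)$ as $\|a^{1/2}Z^{1/2}\|_2^2\in[0,\infty]$. We use the standard complex and real interpolation of Schatten classes and their direct sums, in particular $(S^{p_0},S^{p_1})_{\theta,q}=S^{p,q}$. A uniform $S^{p,q}$ bound is inherited by weak operator limits.

Let $B=1_PB1_Q$ act between vector-valued $L^2$ spaces. In the notation of Lemma~\ref{expand}, put $\lambda\circ B:=\sum_{P',Q'}\lambda(P',Q')1_{P'}B1_{Q'}$. Since $\|(\lambda\circ B)h\|\lesssim\sum_{Q'}\|B1_{Q'}h\|$, we have
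\begin{equation}\label{pinch}
 |\lambda\circ B|^2\lesssim\delta^{-i\Delta}\sum_{Q'\in\ch^i(Q)}1_{Q'}|B|^21_{Q'} .
\end{equation}
Thus $B\mapsto\lambda\circ B$ has norm $\lesssim\delta^{-i\Delta/2}$ for the operator norm, and by duality on $S^1$. Its norm on $S^2$ is $\lesssim1$. Interpolation gives
\begin{equation}\label{schur}
 \|\lambda\circ B\|_p\lesssim\delta^{-i\Delta|1/p-1/2|}\|B\|_p .
\end{equation}
Let $m^i\circ B$ be the sum of the terms $\delta^{i\eta}f(\lambda\circ B)g$. If $B\in S^p$ and \eqref{range} holds, then $m\circ B:=\sum_im^i\circ B$ converges in $S^p$. This operation multiplies the kernel of $B$ by $m$.

\subsection{Operator weights}
A \emph{weight} is a strongly measurable function $W:X\to\mathscr L(H)$ with positive invertible values, such that $W$ and $W^{-1}$ are weakly integrable on balls. We write
\[
 W(E):=\int_EW\,d\mu,\qquad W^{-1}(E):=\int_EW^{-1}d\mu,\qquad\av W_E:=\frac{W(E)}{\mu(E)} .
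\]
The space $L^2(W)$ consists of all $f$ with $W^{1/2}f\in\mathcal H:=L^2(\mu;H)$. The map
\[
 I_E^W:H\to\mathcal H,\qquad I_E^We:=1_EW^{1/2}W(E)^{-1/2}e,
\]
is an isometry.

The Cauchy--Schwarz inequality gives $\av{W^{-1}}_E^{-1}\le\av W_E$, and \eqref{A2} says that $\av W_B\le[W]_{A_2}\av{W^{-1}}_B^{-1}$. Hence, for a subset $E$ of a ball $B$,
\begin{equation}\label{compare}
 W(B)\le[W]_{A_2}\Big(\frac{\mu(B)}{\mu(E)}\Big)^2W(E).
\end{equation}
This has two dimension-free consequences. First, if $E,E'$ occupy a fixed proportion of the same ball, then $W(E)$, $W(E')$ and $\mu(E)^2W^{-1}(E)^{-1}$ are comparable positive operators. Their square roots therefore differ by bounded invertible factors. We refer to exchanging them as \emph{renormalising}. Second, by \eqref{rd} and \eqref{compare} with $E=Q\setminus R$, we have $W(R)\le(1-c/[W]_{A_2})W(Q)$ for $R\in\ch^{j_0}(Q)$. Iteration gives
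\begin{equation}\label{decay}
 W(R)\le2^{1-j/L}W(Q),\qquad R\in\ch^j(Q).
\end{equation}
We fix an integer $L\approx\max\{[U]_{A_2},[V]_{A_2}\}$ for which \eqref{decay} holds for $U^{\pm1}$ and $V^{\pm1}$.

\begin{definition}
For a bounded set $E$ of positive measure, define $\osc_E(b):H\to\mathcal H$ by
\[
 \osc_E(b)e:=1_EV^{1/2}(b-\av b_E)U(E)^{-1/2}e .
\]
Put $\|b\|_{\Osc^{p,q}(U,V)}:=\|(\osc_{Q^*}(b))_{Q\in\D}\|_{p,q}$. The norm is infinite unless all these operators are bounded.
\end{definition}

For $H=\mathbb C$ and $U=V=1$ we write $\Osc^{p,q}$. This is the oscillation space of \cite{RS,Hyt,HQ}.

We say that $A:L^2(U)\to L^2(V)$ \emph{represents} $[b,T]$ if
\begin{equation}\label{kernel}
 \int\av{A(fe),ge'}\,d\mu=\iint K(x,y)\av{(b(x)-b(y))e,e'}f(y)\overline{g(x)}\,d\mu(y)\,d\mu(x)
\end{equation}
for all $e,e'\in H$ and all bounded scalar $f,g$ whose supports are bounded and at a positive distance. The norm in Theorem~\ref{main} is that of a compact operator representing $[b,T]$, and is infinite if there is none. We identify $A$ with the operator $V^{1/2}AU^{-1/2}$ on $\mathcal H$. The kernel \eqref{k} is understood similarly, by testing on $f,g\in L^2$ with such supports for which $\Psi^*f$ and $\Phi^*g$ are integrable.

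\begin{remark}
Such a compact $A$ is unique, and it is the usual commutator when $T\in\mathscr L(L^2(\mu))$. Indeed, let $E$ be a bounded set on which $\beta=\av{be,e'}$, $\av{Ue,e}$ and $\av{V^{-1}e',e'}$ are bounded. The left side of \eqref{kernel} and $\av{[\beta,T]f,g}$ are bounded forms on $L^2(E)$ that agree for separated supports. They therefore differ by multiplication by a function $\phi$. By \eqref{rd}, $\mu$ has no atoms, so we may test on normalised indicators of small sets on which $\beta$ and $\phi$ are almost constant. Both forms become arbitrarily small, and hence $\phi=0$. The same argument, applied to two compact operators, gives uniqueness.
\end{remark}

\section{Nearly weakly orthogonal sequences of operators}\label{NWO}

The following observation replaces the maximal function estimates of the finite-dimensional theory. It gives a gain for every $p<\infty$ and none for $p=\infty$.

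\begin{lemma}\label{basic}
Let $\alpha\mapsto\pi(\alpha)$ be a map between countable sets. Suppose that $\|g_\alpha\|\le\varepsilon$ for all $\alpha$, and that $\sum_{\pi(\alpha)=\beta}|g_\alpha|^2\le I$ for all $\beta$. Let $\Gamma(M)$ be the block matrix with entry $M_\alpha g_\alpha$ in position $(\alpha,\pi(\alpha))$ and zeros elsewhere. Then
\[
 \|\Gamma(M)\|_p\le\varepsilon^{1/p}\|(M_\alpha)\|_p,\qquad1\le p\le\infty .
\]
\end{lemma}

\begin{proof}
We have $\Gamma(M)=\diag(M_\alpha)\Gamma(I)$ and $|\Gamma(I)|^2\le I$, which gives the case $p=\infty$. The case $p=1$ is the triangle inequality. Now interpolate.
\end{proof}

Let $\Lambda\ge1$ be an integer. A contraction $J$ on $\mathcal H$ is \emph{$\Lambda$-spread on $P$} if $J=1_PJ$ and
\[
 \|1_RJ\|^2\le4\cdot2^{-l/\Lambda}\qquad\text{for all }l\ge0\text{ and }R\in\ch^l(P).
\]

\begin{proposition}\label{nwo}
Let $\F$ be a family of pairs $w=(P,Q)$ of cubes of equal generation, in which each cube occurs boundedly often. Let $J_w$ and $J_w'$ be $\Lambda$-spread on $P$ and $Q$, respectively. Then
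\[
 \Big\|\sum_{w\in\F}J_wA_wJ_w'^*\Big\|_p\lesssim\Lambda^{1/p'}\|(A_w)\|_p,\qquad1\le p<\infty .
\]
\end{proposition}

\begin{proof}
We may take $\F$ finite. Split it into $O(\Lambda)$ subfamilies in which the cubes $P$ are distinct, the cubes $Q$ are distinct, and all generations are congruent modulo $\Lambda$. By H\"older's inequality, it suffices to prove the estimate for one subfamily with a constant independent of $\Lambda$.

Factor $A_w=M_wM_w'^*$ with $\|M_w\|_{2p}^2=\|M_w'\|_{2p}^2=\|A_w\|_p$. The sum is $YY'^*$, where $Y$ is the row with entries $J_wM_w$, and similarly for $Y'$. It is thus enough to show that $\|Y^*Y\|_p\lesssim\|(M_w)\|_{2p}^2$.

Index the subfamily by $P$. The entry $M_R^*J_R^*J_PM_P$ of $Y^*Y$ vanishes unless $R$ and $P$ are nested. Hence
\[
 Y^*Y=G_0+\sum_{l\ge1}(G_l+G_l^*),
\]
where $G_l$ collects the entries with $R\in\ch^{l\Lambda}(P)$. For these entries put $\pi(R)=P$ and $g_R=J_R^*J_P$. Then $\|g_R\|\le\|1_RJ_P\|\le2^{1-l/2}$, and
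\[
 \sum_{\pi(R)=P}|g_R|^2\le\sum_{\pi(R)=P}J_P^*1_RJ_P\le I .
\]
Since $G_l=\Gamma(M^*)\diag(M_P)$, Lemma~\ref{basic} with exponent $2p$ gives $\|G_l\|_p\lesssim2^{-l/(4p)}\|(M_P)\|_{2p}^2$. These bounds are summable.
\end{proof}

Let $E^{W,j}_P$ be the orthogonal projection of $\mathcal H$ onto $\bigoplus_{R\in\ch^j(P)}I_R^WH$. If $W$ satisfies \eqref{decay}, then $\|1_RE_P^{W,j}\|^2\le2^{1-(l-j)/L}$ for $R\in\ch^l(P)$ and $l\ge j$. Thus $E_P^{W,j}$ is $(L+j)$-spread on $P$.

\begin{corollary}\label{synthesis}
Assume \eqref{range}. Let $\F$ be separated, and let the functions $m_w$ be uniformly $\eta$-smooth at scale $\ell(Q)$ on $B_P\times B_Q$. Let $W_1,W_2$ satisfy \eqref{decay}, and suppose that $B_w=E_P^{W_1,j}B_wE_Q^{W_2,j}$ for all $w\in\F$. Then
\[
 \Big\|\sum_{w\in\F}m_w\circ B_w\Big\|_p\lesssim(L+j)^{1/p'}\|(B_w)\|_p .
\]
\end{corollary}

\begin{proof}
Consider one of the terms $f_w\lambda_wg_w$ of $m_w^i$. We have
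\[
 f_w(\lambda_w\circ B_w)g_w=J_w(\lambda_w\circ B_w)J_w'^*,
\]
where $J_w=f_wE_P^{W_1,i+j}$ and $J_w'=\bar g_wE_Q^{W_2,i+j}$ are $(L+i+j)$-spread. By Proposition~\ref{nwo} and \eqref{schur}, the required estimate holds with a multiple of the constant
\[
 \sum_{i\ge0}(L+i+j)^{1/p'}\delta^{i(\eta-\Delta|1/p-1/2|)}\lesssim(L+j)^{1/p'}.\qedhere
\]
\end{proof}

We next express the oscillation norm through differences of averages. For cubes $P,Q$ of equal generation, and for any cube $R$, put
\begin{gather*}
 D_{PQ}:=V(P)^{1/2}(\av b_P-\av b_Q)U(P)^{-1/2},\qquad d_R:=\av b_R-\av b_{\hat R},\\
 o_R:=V(R)^{1/2}d_RU(R)^{-1/2},\qquad o_R':=U^{-1}(R)^{1/2}d_R^*\,V^{-1}(R)^{-1/2}.
\end{gather*}
Let $D$ be the family of the $D_{PQ}$ over all close pairs. The operator $d_R$ is a convex combination of the differences between $R$ and its siblings. Renormalising therefore gives
\begin{equation}\label{oD}
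 \|(o_R)\|_{p,q}+\|(o_R')\|_{p,q}\lesssim\|D\|_{p,q}.
\end{equation}

For $j\ge1$, define $C_P^j:H\to\mathcal H$ by
\[
 C_P^j:=\sum_{R\in\ch^j(P)}1_RV^{1/2}d_RU(P)^{-1/2}=\sum_{R\in\ch^j(P)}I_R^Vo_Rg_R,
\]
where $g_R:=U(R)^{1/2}U(P)^{-1/2}$. The isometries $I_R^V$ have orthogonal ranges, and $\sum_R|g_R|^2=I$. By \eqref{decay} and Lemma~\ref{basic},
\begin{equation}\label{Cj}
 \|(C_P^j)_{P\in\D}\|_p\lesssim2^{-j/(2pL)}\|(o_R)\|_p,\qquad1\le p<\infty .
\end{equation}
This holds for arbitrary operators $o_R$, on which $C_P^j$ depends linearly.

\begin{lemma}\label{differences}
For $1<p<\infty$ and $0<q\le\infty$, we have $\|b\|_{\Osc^{p,q}(U,V)}\approx\|D\|_{p,q}$.
\end{lemma}

\begin{proof}
If $P\subseteq E$, then
\[
 \av b_P-\av b_E=\mu(P)^{-1}V^{-1}(P)^{1/2}(I_P^{V^{-1}})^*\osc_E(b)\,U(E)^{1/2}.
\]
Apply this to both cubes of a close pair, with $E=(\hat P)^*$. After renormalising, $D_{PQ}$ is $\osc_E(b)$ multiplied on both sides by uniformly bounded operators. This proves ``$\gtrsim$''.

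Conversely, \eqref{oD}, \eqref{Cj} and interpolation show that $\sum_jC_P^j$ converges in norm, with $\|(\sum_jC_P^j)_P\|_{p,q}\lesssim\|D\|_{p,q}$. The sum is $\osc_P(b)$. To see this, pair it pointwise with $V^{-1/2}e'\in L^2(P;H)$, and use the $L^1$ convergence of the martingale of $\av{be,e'}$. Finally, if $E$ is a union of neighbours $P$ of $Q$, then
\[
 \osc_E(b)=\sum_{P\subseteq E}\Big(\osc_P(b)U(P)^{1/2}+I_P^VV(P)^{1/2}(\av b_P-\av b_E)\Big)U(E)^{-1/2}.
\]
Here $\av b_P-\av b_E$ is a bounded combination of differences between $Q$ and its neighbours. Renormalising proves ``$\lesssim$''.
\end{proof}

\section{The lower bound for Calder\'on--Zygmund commutators}\label{lower}

The range \eqref{range} is invariant under $p\mapsto p'$. We can therefore deduce the lower bound from Corollary~\ref{synthesis} by duality.

\begin{proposition}\label{lowerbound}
Under the assumptions of Theorem~\ref{main}, if $A\in S^{p,q}$ represents $[b,T]$, then $\|D\|_{p,q}\lesssim\|A\|_{p,q}$.
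\end{proposition}

\begin{proof}
Let $(P_1,P_2)$ be a close pair. Apply non-degeneracy at $z_{P_1}$ with $s=\kappa\ell(P_1)$, and let $R$ be the cube of the same generation that contains the resulting point $y$. If the constant $\kappa$ is large enough, the regularity of $K$ shows that $|K|\approx1/\mu(R)$, either on both sets $B_{P_i}\times B_R$ or on both sets $B_R\times B_{P_i}$. Moreover,
\[
 \av b_{P_1}-\av b_{P_2}=(\av b_{P_1}-\av b_R)-(\av b_{P_2}-\av b_R).
\]
After renormalising, it thus suffices to bound $\|(D_{PQ})_{w\in\F}\|_{p,q}$ for a separated family $\F$ on which the functions $m_w:=1/(\mu(Q)K)$ are uniformly $\eta$-smooth.

For any $A\in S^p(\mathcal H)$, define
\[
 \Theta_w(A):=(I_P^{V^{-1}})^*\,(m_w\circ1_PA1_Q)\,I_Q^U .
\]
For finitely many finite-rank operators $M_w$, we have
\[
 \sum_w\tr(\Theta_w(A)M_w^*)=\tr(AY^*),\qquad Y:=\sum_w\bar m_w\circ\big(I_P^{V^{-1}}M_w(I_Q^U)^*\big).
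\]
Corollary~\ref{synthesis} with $j=0$ gives $\|Y\|_{p'}\lesssim\|(M_w)\|_{p'}$. Hence $\|(\Theta_w(A))\|_p\lesssim\|A\|_p$ throughout \eqref{range}. By interpolation, the same holds for the $(p,q)$ norms. If $A$ represents $[b,T]$, then \eqref{kernel} and the uniform convergence in Lemma~\ref{expand} give
\[
 \Theta_w(A)=\mu(P)\,V^{-1}(P)^{-1/2}(\av b_P-\av b_Q)U(Q)^{-1/2}.
\]
This is $D_{PQ}$ up to renormalising.
\end{proof}

\section{The upper bound for Calder\'on--Zygmund commutators}\label{upper}

We build the commutator directly from its Whitney pieces. No boundedness of $T$ is used.

\begin{proposition}\label{upperbound}
Under the assumptions of Theorem~\ref{main}, if $\|D\|_{p,q}<\infty$, then $[b,T]$ is represented by an operator $A$ with $\|A\|_{p,q}\lesssim\|D\|_{p,q}$. Moreover, $A=\sum_{w\in\W}1_PA1_Q$, with unconditional convergence in operator norm.
\end{proposition}

\begin{proof}
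For $w=(P,Q)\in\W$, the function $m_w:=\mu(Q)K$ is $\eta$-smooth at scale $\ell(Q)$. On $P\times Q$ we have
\begin{equation}\label{bexp}
 b(x)-b(y)=\av b_P-\av b_Q+\sum_{j\ge1}\sum_{R\in\ch^j(P)}d_R1_R(x)-\sum_{j\ge1}\sum_{R\in\ch^j(Q)}d_R1_R(y),
\end{equation}
where each matrix coefficient converges in $L^1$. Multiply by $\mu(Q)^{-1}V^{1/2}(x)$ on the left and by $U^{-1/2}(y)$ on the right. Let $B_w^0$ be the integral operator coming from $\av b_P-\av b_Q$, and let $B_w^j$ and $B_w^{-j}$ come from the $j$th terms of the two series.

Put $h_w:=\mu(Q)^{-1}U(P)^{1/2}U^{-1}(Q)^{1/2}$, so that $\|h_w\|\lesssim[U]_{A_2}^{1/2}$. Then
\[
 B_w^0=I_P^VD_{PQ}h_w(I_Q^{U^{-1}})^*,\qquad B_w^j=C_P^jh_w(I_Q^{U^{-1}})^*\quad(j\ge1).
\]
Up to a bounded scalar, the adjoint of $B_w^{-j}$ has the same form, with $(P,Q,U,V,o_R)$ replaced by $(Q,P,V^{-1},U^{-1},o_R')$. Write
\[
 \mathsf D:=\|D\|_p+\|(o_R)\|_p+\|(o_R')\|_p .
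\]
By \eqref{Cj},
\[
 \|(B_w^j)_{w\in\W}\|_p\lesssim L^{1/2}2^{-|j|/(2pL)}\mathsf D,\qquad j\in\mathbb Z .
\]
Also $B_w^j=E_P^{V,|j|}B_w^jE_Q^{U^{-1},|j|}$. By Corollary~\ref{synthesis}, the operator $A:=\sum_j\sum_wm_w\circ B_w^j$ satisfies
\begin{equation}\label{final}
 \|A\|_p\lesssim\sum_{j\in\mathbb Z}(L+|j|)^{1/p'}L^{1/2}2^{-|j|/(2pL)}\mathsf D\lesssim L^{3/2+1/p'}\mathsf D .
\end{equation}
The implicit constants here do not depend on the weights.

The construction is linear in the three families $D$, $(o_R)$ and $(o_R'^*)$, and \eqref{final} holds when these are arbitrary. Interpolation and \eqref{oD} give $\|A\|_{p,q}\lesssim\|D\|_{p,q}$. The series converge in $S^{p_1}$ for any $p_1>p$ in the range \eqref{range}, absolutely in $j$ and unconditionally in $w$. Two bounded sets at a positive distance involve only finitely many Whitney pairs, so \eqref{bexp} and Lemma~\ref{expand} yield \eqref{kernel}.
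\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{lowerbound} and~\ref{upperbound} with Lemma~\ref{differences}.
\end{proof}

\section{Commutators with arbitrary weights}\label{arbitrary}

In this section the measures are arbitrary, so \eqref{decay} is no longer available. We compute the Schatten norm of a general operator from its Whitney blocks, and then freeze the kernel on each block.

\subsection{Noncommutative martingales}
We use four known results, whose constants depend only on $s$. In the last three, $\mathcal E_k$ are the trace-preserving conditional expectations onto an increasing sequence of subalgebras of a finite-dimensional von Neumann algebra with a faithful trace, and $(d_k)$ is a finite martingale difference sequence.

\begin{enumerate}[(T1)]
\item (Macaev \cite{GK}.) Triangular truncation of block matrices is bounded on $S^s$ for $1<s<\infty$.
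\item (Pisier--Xu \cite{PX}.) The norm $\|\sum d_k\|_s$ is at most a constant times the maximum of $\|\col(d_k)\|_s$ and $\|\col(d_k^*)\|_s$ if $2\le s<\infty$, and at most a constant times their minimum if $1<s\le2$.
\item (Junge \cite{Junge}.) If $u_k\ge0$ and $1\le s<\infty$, then $\|\sum\mathcal E_ku_k\|_s\lesssim\|\sum u_k\|_s$.
\item (Musat \cite{Musat}.) Suppose that $\mathcal E_k\sum_{l\ge k}|d_l|^2\le t^2$ and $\mathcal E_k\sum_{l\ge k}|d_l^*|^2\le t^2$ for all $k$. Then $\|\sum d_k\|_s^s\lesssim t^{s-2}\|\sum d_k\|_2^2$ for $2\le s<\infty$.
\end{enumerate}

The last statement is the interpolation inequality for $[\mathrm{BMO},L^2]_{2/s}=L^s$. Our conditional expectations will be the maps $A\mapsto\sum_{Q\in\D_k}1_QA1_Q$ on $L^2(\sigma;H)\oplus L^2(\omega;H)$, taken in order of decreasing $k$. We apply them to finitely many operators with bounded supports, which by approximation may have finite rank. All of these then act on a finite-dimensional subspace invariant under the relevant indicators.

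\begin{lemma}\label{laminar}
Let $(E_\alpha)$ be orthogonal projections, any two of which are nested or mutually orthogonal. Then $\|\col(v_\alpha E_\alpha)\|_s\lesssim\|\col(v_\alpha)\|_s$ for $1<s<\infty$.
\end{lemma}

\begin{proof}
We may take the family finite. Order the atoms of the algebra it generates so that each $E_\alpha$ is a sum of consecutive atoms. Then $E_\alpha$ is a difference of two initial sums. Sort the rows by the length of the first initial sum, and separately by the length of the second. This writes the map as a difference of two triangular truncations, and (T1) applies.
\end{proof}

A \emph{block family} consists of bounded operators $A_w=1_PA_w1_Q$, $w\in\W$, from $L^2(\sigma;H)$ to $L^2(\omega;H)$. The \emph{blocks of $A$} are the operators $1_PA1_Q$.

\begin{lemma}\label{LP}
Let $2\le s<\infty$. For every finite block family and every operator $A$,
\[
 \Big\|\sum_wA_w\Big\|_s\lesssim\|\col(A_w)\|_s+\|\col(A_w^*)\|_s,\qquad\|\col(1_PA1_Q)\|_s\lesssim\|A\|_s .
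\]
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{HK}, there are finitely many dyadic systems $\D^\tau$ such that every ball lies in a cube of comparable side length from one of them. Choose $R_w\in\D^\tau_k$ containing $P\cup Q$, with side length comparable to $\ell(Q)$. For a fixed large $n_0$, no cube of $\D^\tau_{k+n_0}$ meets both $P$ and $Q$.

Split $\W$ into boundedly many subfamilies in which $\tau$ is fixed, $k$ is fixed modulo $n_0$, and the $R_w$ are distinct. In one subfamily, let $d_k$ be the sum of the $A_w$ with a given $k$. It is block diagonal for $\D_k^\tau$, and its block diagonal part for $\D^\tau_{k+n_0}$ is zero. So the $d_k$ are martingale differences. Moreover, $\sum|d_k|^2=\sum|A_w|^2$, and likewise for the adjoints. Now (T2) gives the first estimate. It also gives $\|\sum A_w\|_{s'}\lesssim\|\col(A_w)\|_{s'}$.

Combining this with Lemma~\ref{laminar}, we obtain
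\[
 \Big\|\sum_w1_Pv_w1_Q\Big\|_{s'}\lesssim\|\col(v_w1_Q)\|_{s'}\lesssim\|\col(v_w)\|_{s'}
\]
for any finite column. The second estimate is the dual of this one.
\end{proof}

\begin{lemma}\label{multiplier}
Let $p>2$ satisfy \eqref{range}. Let the functions $m_w$, $w\in\W$, be uniformly $\eta$-smooth at scale $\ell(Q)$ on $B_P\times B_Q$. If $A\in S^{p,q}$ has blocks $A_w$, then there is an operator $A'$ with blocks $m_w\circ A_w$ and $\|A'\|_{p,q}\lesssim\|A\|_{p,q}$.
\end{lemma}

\begin{proof}
By interpolation and weak limits, it suffices to bound finite sums in $S^p$. Fix $i$, and consider one of the maps
\[
 A\mapsto\sum_wf_w(\lambda_w\circ A_w)g_w
\]
from Lemma~\ref{expand}. Its norm on $S^2$ is $\lesssim1$. We claim that its norm on $S^s$ is $\lesssim(1+i)\delta^{-i\Delta/2}$ for $2<s<\infty$. By Lemma~\ref{LP} and symmetry, it is enough to bound the column of the summands. The factors $f_w$ do not increase a column norm.

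To handle $g_w$, write $1_Qg_w=\sum_{l\ge0}g_w^l$, where $g_w^l$ is constant on the cubes of $\ch^{i+l}(Q)$ and $|g_w^l|\lesssim\delta^l$. The level sets of $g_w^l$ are unions of such cubes. Split the pairs into $O(1+i+l)$ subfamilies in which the $Q$ are distinct and their generations are congruent modulo $1+i+l$. Within a subfamily, such unions belonging to different pairs are nested or disjoint. Lemma~\ref{laminar} and integration over level sets show that the factors $g_w$ cost at most $\sum_l(1+i+l)\delta^l\lesssim1+i$.

Finally, \eqref{pinch}, (T3) and Lemma~\ref{LP} give
\begin{align*}
 \|\col(\lambda_w\circ A_w)\|_s^2
 &\lesssim\delta^{-i\Delta}\Big\|\sum_w\sum_{Q'\in\ch^i(Q)}1_{Q'}|A_w|^21_{Q'}\Big\|_{s/2}\\
 &\lesssim\delta^{-i\Delta}\Big\|\sum_w|A_w|^2\Big\|_{s/2}\lesssim\delta^{-i\Delta}\|A\|_s^2 .
\end{align*}
This proves the claim. Interpolating with $1/p=(1-\theta)/2+\theta/s$, we get the norm bound $(1+i)\delta^{-i\Delta\theta/2}$ on $S^p$. As $s\to\infty$, we have $\theta/2\to1/2-1/p<\eta/\Delta$. For large $s$, these bounds multiplied by $\delta^{i\eta}$ are therefore summable.
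\end{proof}

\subsection{A noncommutative Wolff inequality}
For a block family, put
\begin{equation}\label{aZ2}
 a_Q:=\sum_{P:(P,Q)\in\W}|A_{(P,Q)}|^2,\qquad Z_Q:=\sum_{R\supseteq Q}1_Qa_R1_Q .
\end{equation}
Define $a_P',Z_P'$ in the same way from the adjoints, and define $\N$ by \eqref{N}. The \emph{Carleson norm} of the family is the supremum of all $\|Z_Q\|^{1/2}$ and $\|Z_P'\|^{1/2}$. Each of these quantities satisfies the triangle inequality, being the norm of a column that depends additively on the family.

\begin{lemma}\label{JN}
If a finite block family has Carleson norm at most $t$, then
\[
 \Big\|\sum_wA_w\Big\|_s^s\lesssim t^{s-2}\sum_w\|A_w\|_2^2,\qquad2\le s<\infty .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LP} and symmetry, it suffices to bound $\tr(\sum a_Q)^{s/2}$. We may approximate each $a_Q$ from below by operators of finite rank. Put $u_k=\sum_{Q\in\D_k}a_Q$ and
\[
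 d_k=\varepsilon_k\otimes e_{k,0}\otimes u_k^{1/2},
\]
with independent random signs $\varepsilon_k$ and matrix units $e_{k,0}$. Let the $k$th subalgebra be generated by the signs $\varepsilon_l$ with $l\ge k$, all matrix units, and the operators that are block diagonal for $\D_k$. In order of decreasing $k$, the $d_k$ are martingale differences, and
\[
 \mathcal E_k\sum_{l\le k}|d_l|^2=e_{0,0}\otimes\sum_{Q\in\D_k}Z_Q\le t^2,\qquad\sum_l|d_l^*|^2=\sum_le_{l,l}\otimes u_l\le t^2 .
\]
Since $|\sum d_k|^2=e_{0,0}\otimes\sum a_Q$, the result follows from (T4).
\end{proof}

\begin{proposition}\label{wolff}
Let $2<p<\infty$ and $0<q\le\infty$. If $A\in S^{p,q}$, then its blocks satisfy $[\N]_{p,q}\lesssim\|A\|_{p,q}$. Conversely, a block family with $[\N]_{p,q}<\infty$ consists of the blocks of an operator $A$ with $\|A\|_{p,q}\lesssim[\N]_{p,q}$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $x=\col(x_Q)$ with $x_Q=a_Q^{1/2}$. By Lemma~\ref{LP} and interpolation, $\|x\|_{p,q}\lesssim\|A\|_{p,q}$. We estimate the unprimed half of $\N$; the other half is symmetric.

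Let $\Pi_Q$ be the projection onto the coordinates $R\supseteq Q$ of a column. For any column $y$, put $c_Q(y):=\Pi_Qy1_Q$. Then $Z_Q=|c_Q(x)|^2$. The two maps
\[
 \col(v_Q)\mapsto\col(v_Q1_Q),\qquad\col(v_Q)\mapsto\col(v_Q\Pi_Q)
\]
are bounded on $S^s$ for $1<s<\infty$. The first is Lemma~\ref{laminar}. The second keeps the entries $(Q,R)$ of a block matrix with $R\supseteq Q$. After taking adjoints it is also Lemma~\ref{laminar}, because the sets of descendants of two cubes are nested or disjoint. Alternating these maps with H\"older's inequality gives
\begin{equation}\label{word}
 \big\|\col\big(v_Q\,c_Q(y^1)^*c_Q(y^2)c_Q(y^3)^*\cdots\big)\big\|_2\lesssim\|v\|_{s_0}\prod_{i=1}^l\|y^i\|_{s_i}
\end{equation}
for a word of $l$ alternating factors, provided that the $s_i$ are finite and $\sum_{i=0}^l1/s_i=1/2$.

Choose $r\in(2,p)$ so close to $2$ that $s:=(1/2-1/r)^{-1}>p$. Choose an integer $m$ with $4m+2\ge s$. Fix $t>0$, and split $x=x'+x''$ with $x'=x1_{(t,\infty)}(|x|)$. Put
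\[
 \nu(t):=\|x'/t\|_r^r+\|x''/t\|_s^s .
\]
The non-zero singular values of $x'/t$ exceed $1$, and those of $x''/t$ do not. Thus $\|x'/t\|_2^2\le\nu(t)$, and $\|x''/t\|_{\bar s}^{\bar s}\le\nu(t)$ for every $\bar s\ge s$.

Let $e_Q=1_{(t^2,\infty)}(Z_Q)$. We must estimate $\sum\tr(a_Qe_Q)=\|\col(x_Qe_Q)\|_2^2$. Clearly $\|\col(x'_Qe_Q)\|_2^2\le t^2\nu(t)$. For $x''$, write
\[
 e_Q=u_1\cdots u_{2m}Z_Q^{-m}e_Q,
\]
where the $u_i$ are alternately $c_Q(x)^*$ and $c_Q(x)$. Split $u_i=u_i'+u_i''$ according to $x=x'+x''$. Then
\[
 u_1\cdots u_{2m}=u_1''\cdots u_{2m}''+\sum_{l=1}^{2m}u_1''\cdots u_{l-1}''\,u_l'\,u_{l+1}\cdots u_{2m}.
\]
The product $u_{l+1}\cdots u_{2m}$ has modulus $Z_Q^{m-l/2}$, so that $\|u_{l+1}\cdots u_{2m}Z_Q^{-m}e_Q\|\le t^{-l}$. By \eqref{word},
\[
 \|\col(x_Q''e_Q)\|_2\lesssim t^{-2m}\|x''\|_{4m+2}^{2m+1}+\sum_{l=1}^{2m}t^{-l}\|x''\|_{ls}^l\|x'\|_r\lesssim t\,\nu(t)^{1/2}.
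\]
Hence the unprimed half of $\N(t)$ is at most a multiple of
\[
 \nu(t)\lesssim\sum_{j\in\mathbb Z}\min(2^{jr},2^{js})\,n(2^jt;x).
\]
Since $r<p<s$, \eqref{hardy} completes this direction.

\emph{Sufficiency.} We split the family into a part with controlled Carleson norm and a Hilbert--Schmidt part. For $\lambda>0$, let
\[
 r_\lambda(z)=\frac\lambda{\lambda+z},\qquad f(z)=\frac{\lambda z}{\lambda+z}.
\]
If $a\ge0$ and $S-a$ is positive and invertible, then $(S-a)^{-1}-S^{-1}\ge S^{-1}aS^{-1}$. Taking $S=\lambda+Z_R$ and $a=a_R$, we get
\[
 r_\lambda(Z_R)a_Rr_\lambda(Z_R)\le f(Z_R)-f(Z_R-a_R).
\]
Now $Z_R-a_R=1_RZ_{\hat R}1_R$. The function $f$ is operator concave and $f(0)=0$, so $f(Z_R-a_R)\ge1_Rf(Z_{\hat R})1_R$. Compress to $Q$ and sum over $R\supseteq Q$. The sum telescopes, and we obtain
\begin{equation}\label{telescope}
 \sum_{R\supseteq Q}1_Q\,r_\lambda(Z_R)a_Rr_\lambda(Z_R)\,1_Q\le f(Z_Q)\le\lambda .
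\end{equation}

Fix an integer $m>p$, and let
\[
 \varphi(z):=1-\prod_{j=1}^m\frac z{j+z}.
\]
By partial fractions, $\varphi$ is a linear combination of $r_1,\dots,r_m$. Also $0\le1-\varphi(z)\le\min(1,z^m)$ for $z\ge0$. Define a new block family by
\[
 A_w^t:=\varphi(Z_P'/t^2)\,A_w\,\varphi(Z_Q/t^2).
\]
A contraction on the left does not increase the operators in \eqref{aZ2}, and a contraction on the right does not increase their primed versions. By \eqref{telescope} and the triangle inequality, $(A_w^t)$ therefore has Carleson norm $\lesssim t$. In particular, $A_w^t\to0$ as $t\to0$. On the other hand,
\begin{align*}
 \sum_w\|A_w-A_w^t\|_2^2
 &\le2\sum_Q\tr\big(a_Q(1-\varphi)^2(Z_Q/t^2)\big)+2\sum_P\tr\big(a_P'(1-\varphi)^2(Z_P'/t^2)\big)\\
 &\lesssim t^2\N_1(t),\qquad\text{where }\N_1(t):=\sum_{j\ge0}2^{-4mj}\N(2^{-j}t).
\end{align*}

Fix $s>2p$ and a finite set $\F\subset\W$. Apply Lemma~\ref{JN} to the family $A_w^t-A_w^{t/2}$. Since $\N_1(t/2)\lesssim\N_1(t)$, this gives
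\[
 \Big\|\sum_{w\in\F}(A_w^t-A_w^{t/2})\Big\|_s\lesssim t\,\N_1(t)^{1/s}.
\]
Sum this estimate over the parameters $2^{-j}t$, $j\ge0$. Then use the inequality
\[
 n(2t;Y+Y')\le\|Y/t\|_2^2+\|Y'/t\|_s^s,
\]
with $Y=\sum_\F(A_w-A_w^t)$ and $Y'=\sum_\F A_w^t$. We find
\begin{align*}
 n\Big(2t;\sum_{w\in\F}A_w\Big)
 &\lesssim\N_1(t)+\Big(\sum_{j\ge0}2^{-j}\N_1(2^{-j}t)^{1/s}\Big)^s\\
 &\lesssim\sum_{j\ge0}2^{-js/2}\N_1(2^{-j}t).
\end{align*}
Two applications of \eqref{hardy} give $\|\sum_\F A_w\|_{p,q}\lesssim[\N]_{p,q}$. Any weak limit point as $\F\uparrow\W$ is the required operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $J_Pe=1_P\Phi e$ and $J_Q'e=1_Q\Psi e$, so that $|J_P|^2=\bo(P)$ and $|J_Q'|^2=\bs(Q)$. Consider the frozen blocks
\[
 A_w^\circ:=K(z_P,z_Q)J_PJ_Q'^* .
\]
By ellipticity, Lemma~\ref{multiplier} applies to the functions $K/K(z_P,z_Q)$ and to their reciprocals. Hence $\|k\|_{S^{p,q}}$ is comparable to the infimum of the norms of the operators with blocks $A_w^\circ$.

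For these blocks, the operators in \eqref{aZ2} are $J_Q'\alpha_QJ_Q'^*$ and $\sum_{R\supseteq Q}J_Q'\alpha_RJ_Q'^*$. The partial isometry in the polar decomposition of $J_Q'$ identifies them simultaneously with the operators in \eqref{aZ}. The same holds for the primed operators. The two definitions of $\N$ thus agree, and Proposition~\ref{wolff} proves the first assertion. Taking $q=p$ and using $\int_0^{\sqrt z}t^{p-3}dt=z^{p/2-1}/(p-2)$ gives \eqref{trace}.
\end{proof}

\section{Scalar symbols and sharpness}\label{sharp}

\begin{proof}[Proof of Corollary~\ref{scalar}]
(i) For scalar $b$ and $U=V=W$, we have $D_{PQ}=(\av b_P-\av b_Q)I_N$. Apply Theorem~\ref{main}, and then Lemma~\ref{differences} both with and without the weight.

(ii) For $p\ge2$ and $\F\subseteq\W$, the exponent $1/p'$ in Proposition~\ref{nwo} improves to $1/2-1/p$. Indeed, that proposition with exponent $p/2$ gives
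\[
 \|\col(J_wA_wJ_w'^*)\|_p^2=\Big\|\sum_wJ_w'|J_wA_w|^2J_w'^*\Big\|_{p/2}\lesssim\Lambda^{1-2/p}\|(A_w)\|_p^2 .
\]
The adjoints satisfy the same bound, and Lemma~\ref{LP} applies. The improvement passes to Corollary~\ref{synthesis}, and \eqref{final} becomes $\|A\|_p\lesssim L^{2-1/p}\mathsf D$. Since $o_R=d_RI_N$ and $o_R'=\bar d_RI_N$, we have $\mathsf D\lesssim N^{1/p}\|b\|_{\Osc^{p,p}}$ independently of $W$.

For optimality, let $M$ be large and take
\[
 W(x)=|x|^{1/M-d},\qquad b(x)=\min\{M,\log_+(1/|x|)\}.
\]
Then $[W]_{A_2}\approx M$. A cube with $\ell(Q)\ll|z_Q|$ has oscillation $O(\ell(Q)/|z_Q|)$. Since $p>d$, such cubes contribute $O(1)$ to $\|b\|^p_{\Osc^{p,p}}$ for each of the $O(M)$ relevant dyadic annuli. There are boundedly many other cubes in each generation. Their oscillation is $O(\min\{1,\ell(Q)^{-d/2}\})$, and it is zero if $\ell(Q)\ll e^{-M}$. Thus $\|b\|_{\Osc^{p,p}}\lesssim M^{1/p}$.

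Let $G=\{e^{-M/2}<|y|<1,\ y_1>|y|/2\}$ and $f=|y|^{-1/M}1_G$. Then $\|f\|_{L^2(W)}^2\approx M$. For the first Riesz transform $R_1$, we have $|[b,R_1]f|\gtrsim M^2$ on the ball $\{|x|<e^{-M}\}$, whose $W$-measure is comparable to $M$. So the operator norm is $\gtrsim M^2$, which forces the power $2-1/p$.

(iii) Let $n$ be large and $N=n^d$. Divide $Q_0=[0,1]^d$ and $P_0=Q_0+(5,0,\dots,0)$ into cubes $Q_c$ and $P_a$ of side $1/n$, with centres $y_c$ and $x_a$, where $1\le a,c\le N$. Fix $b\in C_c^\infty$ with $b=1$ on $P_0$ and $b=0$ on $Q_0$. Its $\Osc^{p,p}$ norm is finite because $p>d$.

Let $F$ be the unitary $N\times N$ Fourier matrix, so that $|F_{ac}|=N^{-1/2}$. Let $\phi\ge0$ be a non-zero smooth function supported in $(-\frac12,\frac12)^d$, and put
\[
 K_n(x,y):=n^{-\eta}N^{1/2}\sum_{a,c}\overline{F_{ac}}\,\phi(n(x-x_a))\phi(n(y-y_c)).
\]
These kernels are uniformly bounded in $C^\eta$ and supported in $P_0\times Q_0$. The associated operator $T_n$ satisfies $[b,T_n]=T_n$. It has $N$ singular values comparable to $n^{-\eta}N^{-1/2}$. If $1/p-1/2>\eta/d$, its unweighted $S^p$ norm therefore tends to infinity.

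Suppose instead that $1/2-1/p>\eta/d$, and choose $\gamma<d$ with $\gamma>\eta+d/2+d/p$. Define
\[
 W(x):=\begin{cases}\diag_a\big(\min\{1,|x-x_a|\}^{-\gamma}\big),&\dist(x,P_0)<1,\\
 F\diag_c\big(\min\{1,|x-y_c|\}^{\gamma}\big)F^*,&\dist(x,Q_0)<1,\\
 I_N,&\text{otherwise.}\end{cases}
\]
On a ball of radius less than $1$, this is a direct sum, in a fixed basis, of translates of one scalar $A_2$ weight. On larger balls, both $\av W_B$ and $\av{W^{-1}}_B$ are uniformly bounded. So $[W]_{A_2}\lesssim1$ independently of $N$. Note that $\|W(x)\|\gtrsim n^\gamma$ throughout $P_0$, although $\av W_{P_0}\approx I_N$. This rules out a dimension-free reverse H\"older inequality for operator norms.

Let $(e_a)$ be the standard basis of $\mathbb C^N$. Test on the unit vectors $f=\sum_c1_{Q_c}Fe_c$ and $g=\sum_a1_{P_a}e_a$:
\begin{align*}
 \av{W^{1/2}T_nW^{-1/2}f,g}
 &=n^{-\eta}N^{1/2}\sum_{a,c}|F_{ac}|^2\Big(\int\phi(nx)|x|^{-\gamma/2}dx\Big)^2\\
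 &\approx n^{\gamma-\eta-d/2}.
\end{align*}
By the choice of $\gamma$, this grows faster than $N^{1/p}$.

To obtain one operator that works for all $n$, translate the $n$th construction by $(20n,0,\dots,0)$, and put $T=R_1+\varepsilon\sum_nT_n$. For small $\varepsilon>0$, this operator is bounded on $L^2$ and has a non-degenerate kernel with parameter $\eta$. The commutator with $R_1$ obeys (i) for every $p\in(1,\infty)$, so it cannot compensate for the growth found in either case.
\end{proof}

\section{Past and future}

Theorem~\ref{main} holds on $\mathbb T$ for the kernel $K(\zeta,\xi)=(1-\zeta\bar\xi)^{-1}$ of the Riesz projection $P_+$. Here $\eta=\Delta=1$, and we use the dyadic arcs of generations $k\ge0$. The only change in the proof is that the distant cube $R$ in Proposition~\ref{lowerbound} exists only from some generation $k_0$ onwards. The finitely many coarser differences are bounded combinations of differences of adjacent arcs of generation $k_0$.

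Likewise, every close difference is a sum of boundedly many adjacent ones. The proof of Lemma~\ref{differences} therefore allows us to replace $J^*$ by $3J$ in the oscillation norm.

\begin{proof}[Proof of Corollary~\ref{past}]
Trigonometric polynomials with coefficients in $H$ are dense in $L^2(W)$. Hence $\|\Pi_-\Pi_+\|<1$ if and only if $P_+$ is bounded on $L^2(W)$. In that case, relative to the future and its orthogonal complement,
\[
 P_+=\begin{pmatrix}I&G\\0&0\end{pmatrix},\qquad P_+-P_+^\star=\begin{pmatrix}0&G\\-G^*&0\end{pmatrix},
\]
where $\star$ denotes the adjoint in $L^2(W)$. The past is the graph $\{(-Gh,h)\}$, so $\Pi_-\Pi_+$ has the same singular values as $G(I+G^*G)^{-1/2}$. Thus (a) means that $P_+$ is bounded and $P_+-P_+^\star\in S^{p,q}$.

On polynomials, the form of this difference is
\begin{equation}\label{form}
 \av{P_+f,g}_{L^2(W)}-\av{f,P_+g}_{L^2(W)}=\av{[W,P_+]f,g}.
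\end{equation}
This is the commutator with $b=W$, $U=W$ and $V=W^{-1}$. For these data, expanding the square gives
\begin{equation}\label{excess}
 |\osc_E(b)|^2=\av W_E^{1/2}\av{W^{-1}}_E\av W_E^{1/2}-I .
\end{equation}

Assume (a). Then $W\in A_2$, by the following standard argument. If $\beta$ is the Blaschke factor vanishing at $z$, then $P_+-\beta P_+\bar\beta$ is the projection onto the Szeg\H o kernel at $z$, tensored with the identity. Its norm on $L^2(W)$ is $\|\mathcal PW(z)^{1/2}\mathcal P(W^{-1})(z)^{1/2}\|$, where $\mathcal P$ is the Poisson extension. These norms are uniformly bounded, which implies \eqref{A2}. Now \eqref{form}, Theorem~\ref{main} and \eqref{excess} give (b).

Assume (b). Then $W\in A_2$, since every arc lies in some $3J$ of comparable length. Proposition~\ref{upperbound} provides $A\in S^{p,q}(L^2(W),L^2(W^{-1}))$. It is the norm limit of the operators $[W,T_n]$, where $T_n$ has the kernel $K$ restricted to pairs of non-neighbouring arcs of generation $n$.

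We check that $A$ has the form \eqref{form}. For a scalar trigonometric polynomial $f$,
\[
 T_nf=P_+f-\tfrac12f+i\phi_nf+o(1)\qquad\text{uniformly on }\mathbb T .
\]
The functions $\phi_n$ come from the asymmetry of the truncation. They are real, uniformly bounded, and odd about the midpoint of each arc of generation $n$, so they tend to zero weak$^*$ in $L^\infty$. Since $T_n$ is self-adjoint and the matrix coefficients of $W$ are integrable, the forms of $[W,T_n]$ converge to \eqref{form} on polynomials.

Taking $g=P_+f$ in \eqref{form} now gives $\|P_+f\|_{L^2(W)}\le(1+\|A\|)\|f\|_{L^2(W)}$. So $P_+$ is bounded, and $P_+-P_+^\star=W^{-1}A\in S^{p,q}$. This is (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJPR} A.~B.~Aleksandrov, S.~Janson, V.~V.~Peller, R.~Rochberg, \emph{An interesting class of operators with unusual Schatten--von Neumann behavior}, in: Function spaces, interpolation theory and related topics (Lund, 2000), de Gruyter, Berlin, 2002, 61--149.

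\bibitem{AC} A.~Aleman, O.~Constantin, \emph{The Bergman projection on vector-valued $L^2$-spaces with operator-valued weights}, J. Funct. Anal. \textbf{262} (2012), 2359--2378.

\bibitem{COV} C.~Cascante, J.~M.~Ortega, I.~E.~Verbitsky, \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. \textbf{53} (2004), 845--882.

\bibitem{CPP} D.~Chung, M.~C.~Pereyra, C.~P\'erez, \emph{Sharp bounds for general commutators on weighted Lebesgue spaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1163--1177.

\bibitem{CRW} R.~Coifman, R.~Rochberg, G.~Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. \textbf{103} (1976), 611--635.

\bibitem{CGPT} J.~M.~Conde-Alonso, A.~M.~Gonz\'alez-P\'erez, J.~Parcet, E.~Tablate, \emph{Schur multipliers in Schatten--von Neumann classes}, Ann. of Math. \textbf{198} (2023), 1229--1260.

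\bibitem{GPTV} T.~A.~Gillespie, S.~Pott, S.~Treil, A.~Volberg, \emph{Logarithmic growth for weighted Hilbert transforms and vector Hankel operators}, J. Operator Theory \textbf{52} (2004), 103--112.

\bibitem{GK} I.~C.~Gohberg, M.~G.~Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., Providence, 1970.

\bibitem{Hyt} T.~Hyt\"onen, \emph{Schatten properties of commutators on metric spaces}, J. Funct. Anal. \textbf{291} (2026), Paper No.~111556.

\bibitem{HK} T.~Hyt\"onen, A.~Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{HQ} T.~Hyt\"onen, X.~Quan, \emph{Schatten--Lorentz properties of commutators with matrix weights}, arXiv:2610.16476, 2026.

\bibitem{Janson} S.~Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. \textbf{16} (1978), 263--270.

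\bibitem{JW} S.~Janson, T.~H.~Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. \textbf{20} (1982), 301--310.

\bibitem{Junge} M.~Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549} (2002), 149--190.

\bibitem{LSSUW} M.~T.~Lacey, E.~T.~Sawyer, C.-Y.~Shen, I.~Uriarte-Tuero, B.~D.~Wick, \emph{Two weight inequalities for the Cauchy transform from $\mathbb R$ to $\mathbb C_+$}, arXiv:1310.4820.

\bibitem{LLSW} J.~Li, C.-W.~Liang, C.-Y.~Shen, B.~D.~Wick, \emph{Commutators with two matrix weights}, arXiv:2609.17054, 2026.

\bibitem{Musat} M.~Musat, \emph{Interpolation between non-commutative BMO and non-commutative $L_p$-spaces}, J. Funct. Anal. \textbf{202} (2003), 195--225.

\bibitem{Peller} V.~V.~Peller, \emph{Hankel operators and their applications}, Springer, New York, 2003.

\bibitem{PK} V.~V.~Peller, S.~V.~Khrushchev, \emph{Hankel operators, best approximations, and stationary Gaussian processes}, Russian Math. Surveys \textbf{37} (1982), 61--144.

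\bibitem{PX} G.~Pisier, Q.~Xu, \emph{Non-commutative martingale inequalities}, Comm. Math. Phys. \textbf{189} (1997), 667--698.

\bibitem{RS} R.~Rochberg, S.~Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. \textbf{86} (1989), 237--306.

\bibitem{TV97} S.~Treil, A.~Volberg, \emph{Wavelets and the angle between past and future}, J. Funct. Anal. \textbf{143} (1997), 269--308.

\bibitem{TV99} S.~Treil, A.~Volberg, \emph{Completely regular multivariate stationary processes and the Muckenhoupt condition}, Pacific J. Math. \textbf{190} (1999), 361--382.

\bibitem{WZ} Z.~Wei, H.~Zhang, \emph{On the boundedness and Schatten class property of noncommutative martingale paraproducts and operator-valued commutators}, arXiv:2407.14988, 2024.

\end{thebibliography}
\end{document}
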